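# Flow-Based Algorithms for Disjoint Paths in Weak Expanders

Claude

*Autonomous unpublished manuscript*

## Abstract

Given pairs of vertices in a bounded-degree expander on $n$ vertices, the routing problem asks us to join them by edge-disjoint paths. The optimal number of pairs, $\Omega(n/\log n)$, was reached by Frieze [Fri01], and later by online algorithms [AC07, DN24]. These results all assume that the degree is large and the expansion is sufficiently strong.

In this paper, we determine how much expansion is needed. Suppose that each vertex is an endpoint of at most $w$ pairs. If small sets have edge expansion greater than $w+1$, a deterministic polynomial-time algorithm routes $\Omega(n/\log n)$ pairs online, with removals, on paths of length $O(\log n)$. Expansion exactly $w+1$ does not suffice, even for $w+1$ requests. When the pairs are known in advance, the threshold drops to $w$. For disjoint pairs, the thresholds are therefore $2$ online and $1$ offline.

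Our main tool is `LocalClose`, a procedure built on the local cut-improvement method of Orecchia and Zhu [OZ14]. It uses local minimum-cut computations to maintain a cut condition over all small sets of the graph.

## 1 Introduction

Routing on edge-disjoint paths is a basic primitive in the design of communication networks, and expanders are the standard networks on which to attempt it. In a bounded-degree graph most pairs of vertices are at distance $\Omega(\log n)$, so $O(n/\log n)$ arbitrary pairs is the most that one can hope to route.

Peleg and Upfal [PU89] routed $n^{\Omega(1)}$ pairs on strong expanders. Broder, Frieze and Upfal [BFU94] reached $n/(\log n)^{\kappa}$ pairs, with $\kappa$ depending on the expansion, and later work lowered the exponent [BFU99, LLRS01]. Frieze [Fri01] obtained the optimal $\Omega(n/\log n)$ with a randomized algorithm. Alon and Capalbo [AC07] gave a deterministic online algorithm, and Draganić and Nenadov [DN24] also allowed paths to be removed.

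The last three results need a large degree and a strong form of expansion, such as a second eigenvalue that is a small fraction of the degree. The evident obstruction is much weaker. If each vertex may be an endpoint of $w$ pairs, then a small set $S$ needs $w|S|$ boundary edges. To our knowledge, it was open whether a condition this weak allows $\Omega(n/\log n)$ pairs to be routed, even offline and with unlimited computation.

Formally, write $\partial S$ for the set of edges leaving $S$. We call $G=(V,E)$ a *$(d,\phi,\alpha,h)$-expander*, where $\phi>0$ and $0<\alpha\le 1/2$, if its maximum degree is at most $d$ and

$$|\partial S|\ge\phi|S|\ \text{ for } |S|\le n/2,\qquad\qquad |\partial S|\ge h|S|\ \text{ for } |S|\le\alpha n .$$

The first condition only asks that $G$ be an expander of some kind. The parameter of interest is $h$.

### 1.1 The Threshold for Edge-Disjoint Routing

In the *online routing problem* with parameters $K$ and $w\ge1$, an adversary repeatedly either requests a pair of distinct vertices or removes an active request. At all times there are at most $K$ active requests, and each vertex is an endpoint of at most $w$ of them. A new request must immediately receive a path that is edge-disjoint from the other active paths. Paths are never rerouted.

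**Our Contribution.** We locate the threshold for this problem and for its offline version. Hidden constants depend on $d,\phi,\alpha,h$.

**Theorem 1a** (informal). *If $h>w+1$, a deterministic polynomial-time algorithm solves the online routing problem on every $(d,\phi,\alpha,h)$-expander, with $K=\Omega(n/\log n)$ and paths of length $O(\log n)$.*

**Theorem 1b** (informal). *If $h>w$ and the pairs are given in advance, any $\Omega(n/\log n)$ of them can be routed in deterministic polynomial time.*

Neither bound on $h$ can be lowered. For Theorem 1b this follows from Theorem 3 below. For Theorem 1a, equality is already too little.

**Theorem 2.** *For every $w\ge1$ and $\eta\in(0,1]$, there are $d$ and arbitrarily large $(d,\,w+1-\eta,\,1/5,\,w+1)$-expanders on which an adaptive adversary defeats every online algorithm with $w+1$ requests.*

**Remark 1.1.** Our constants are very poor in $d$. For strong expanders of growing degree, [AC07, DN24] route far more pairs than we do. We also leave the offline case $h=w$ undecided.

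**Techniques.** Following Feldman, Friedman and Pippenger [FFP88, FP87], we maintain an invariant over *all* small sets: after our commitments, each set $S$ can still send out $(w+1)|S|$ units of flow. Such invariants are normally checked by exhaustive search. The efficient versions we know of rely on spectral or lossless expansion [ABC+96, DKN22, BZ22].

We replace the search by local cut improvement. Orecchia and Zhu [OZ14] localize the algorithm of Andersen and Lang [AL08] using two ideas. They attach to every vertex a terminal edge whose capacity has a built-in margin, which keeps the minimum cut small. They also use a ball-growing argument to find a good cut among breadth-first layers.

Our problem has the opposite sign, since each vertex *supplies* flow and the best global cut is the whole graph. We therefore improve the cut inside a ball of constant radius, and repeat. The margin keeps the set small, and a layer cut shows that a set with no improvement in the ball has no harmful extension elsewhere. The outcome resembles expander trimming [SW19], except that only an arbitrarily small additive margin in the expansion is spent.

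The routing algorithm then has two steps:

- We grow a tree of size $\Omega(n)$ from each endpoint, and later discard all but one branch. This scheme is standard [DKN22, DN24]. One spare unit of flow per vertex makes the trees grow exponentially.
- In a weak expander the two trees need not touch. We join them by a shortest path of constant length, far from all other activity. A shortest path crosses the boundary of a connected set $S$ at most $|S|+1$ times, so the spare units can pay for it. Handling the final $+1$ gives the exact threshold.

### 1.2 Random Regular Graphs and Ramanujan Graphs

For random regular graphs, Frieze and Zhao [FZ00] routed the optimal number of pairs when the degree is a sufficiently large constant.

**Our Results.** We obtain explicit small degrees, and offline the best possible value of $w$.

**Theorem 3.** *Fix $d\ge3$.*

1. *With high probability, a random $d$-regular graph satisfies the conclusion of Theorem 1a with $w=d-4$ if $d\ge5$, and that of Theorem 1b with $w=d-3$ if $d\ge4$.*
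2. *Every large $d$-regular graph has an unroutable set of $O(\log n)$ pairs with $w=d-2$.*
3. *Fix $\lambda<d$. On $d$-regular graphs with second eigenvalue at most $\lambda$, Theorem 1a applies for $w<d-\lambda-1$ and Theorem 1b applies for $w<d-\lambda$.*

*Proof.* For every $\eta>0$ there are $\phi,\alpha>0$ such that a random $d$-regular graph is a $(d,\phi,\alpha,d-2-\eta)$-expander with high probability [Bol88, HLW06]. This gives the first item. The third follows from the bound $|\partial S|\ge(d-\lambda)|S|(1-|S|/n)$ [HLW06].

For the second, a breadth-first tree meets two non-tree edges within depth $O(\log n)$, since otherwise it would have more than $n$ vertices. The tree paths from the root to the ends of these edges form a set $S$ spanning more than $|S|$ edges. Hence $|\partial S|<(d-2)|S|$. Pair each vertex of $S$ with $d-2$ new vertices outside $S$. $\square$

Taking $d=w+2$ shows that Theorem 1b fails for every $h<w$. For disjoint pairs, the third item covers Ramanujan graphs of degree at least $7$ online and at least $6$ offline.

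**Roadmap.** Section 2 fixes notation, and Section 3 introduces our augmented graph and `LocalClose`. We prove Theorem 1a in Section 4, Theorem 1b in Appendix A, and Theorem 2 in Appendix B. Table 1 collects the constants.

## 2 Notation

We write $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$, and $V(D)$ for the set of ends of an edge set $D$. The set of vertices within distance $r$ of $A$ is $B_r(A)$, so $|B_r(A)|\le d^{r+1}|A|$. A set is *small* if it has at most $\alpha n$ vertices.

Until Appendix B, we fix an integer $b\ge1$ and a number $\gamma\in(0,1]$ with $1/\gamma$ an integer, and we assume that $G$ is a $(d,\phi,\alpha,b+\gamma)$-expander. The *surplus* of a set is $f(S)\stackrel{\text{def}}{=}|\partial S|-b|S|$. It satisfies

$$f(S)\ge\gamma|S|\quad\text{for small } S, \tag{2.1}$$

$$f(S\cup T)=f(S)+f(T)-2e(S,T)\quad\text{for disjoint } S,T. \tag{2.2}$$

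**Partial Flows.** A *partial flow* $g$ assigns values $g(u,v)=-g(v,u)\in\{-1,0,1\}$ to the edges of a set $\operatorname{dom}g\subseteq E$. An *arc* is an ordered pair with value $1$. Let $\operatorname{out}_g(v)$ be the sum of $g(v,u)$ over the assigned edges at $v$, and let

$$\operatorname{cap}_g(S)\stackrel{\text{def}}{=}\sum_{v\in S}\operatorname{out}_g(v)+|\partial S\setminus\operatorname{dom}g| .$$

This is the largest net flow that can leave $S$ once the remaining edges are assigned. We call $g$ *good* if $\operatorname{cap}_g(S)\ge b|S|$ for all small $S$.

The empty flow is good by (2.1). Erasing a value cannot decrease $\operatorname{cap}_g$, so every restriction of a good flow is good. We use the following form of Gale's theorem [Gal57].

**Proposition 2.1.** *Let $k$ be an integer, and suppose that $\operatorname{cap}_g(S)\ge k|S|$ for all $S\subseteq U$. Then one maximum-flow computation extends $g$ to all edges incident to $U$, so that $\operatorname{out}(v)\ge k$ on $U$ and each newly assigned edge of $\partial U$ is an arc leaving $U$.*

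*Proof.* Direct the unassigned edges of $\partial U$ outward. This does not change $\operatorname{cap}_g$ on subsets of $U$. Put $a(v)=k-\operatorname{out}_g(v)$ for $v\in U$.

Join a source to $v$ with capacity $a(v)$ if $a(v)>0$, and join $v$ to a sink with capacity $-a(v)$ otherwise. Give the unassigned edges inside $U$ capacity one. If $M$ is the total source capacity, the cut defined by $S\subseteq U$ has value $M+\operatorname{cap}_g(S)-k|S|\ge M$. An integral maximum flow therefore saturates the source edges, and it is the required extension. $\square$

## 3 Our Modification of Orecchia and Zhu's Augmented Graph

We want to extend a good flow without examining all small sets. We do so by enclosing it in a set that the rest of the graph can drain.

**Definition 3.1** (Closed Set). *A set $L\subseteq V$ is* closed *if $f(Y)\ge2e(Y,L)$ for every small set $Y$ disjoint from $L$.*

By (2.2), this says that adding a small set to $L$ never lowers its surplus. Let

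$$r\stackrel{\text{def}}{=}\left\lceil\frac{8d}{\gamma}\ln\frac{2d}{\gamma}\right\rceil,\qquad \beta\stackrel{\text{def}}{=}\frac{\alpha\gamma}{2d^{r+2}},\qquad F(S)\stackrel{\text{def}}{=}f(S)-\frac{\gamma}{2}|S| .$$

**Definition 3.2** (Augmented Graph). *Given $L\subseteq V$, the graph $G_L$ is obtained from $G$ as follows:*

- *Contract $L$ to a source and $V\setminus B_r(L)$ to a sink. Original edges have capacity $1$.*
- *Add an edge of capacity $b+\gamma/2$ from the source to each vertex of $B_r(L)\setminus L$.*

A cut of $G_L$ corresponds to a set $S$ with $L\subseteq S\subseteq B_r(L)$, and its value is

$$|\partial S|+(b+\gamma/2)\,|B_r(L)\setminus S|=F(S)+(b+\gamma/2)\,|B_r(L)| .$$

A minimum cut thus minimizes $F$ among these sets.

---

**Algorithm 1** $\texttt{LocalClose}(A)$

1. $L\leftarrow A$.
2. Let $S$ be a minimum cut of $G_L$.
3. If $F(S)<F(L)$, set $L\leftarrow S$ and go to line 2.
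4. Return $L$.

---

**Lemma 3.3** (`LocalClose` performance). *If $|A|\le\beta n$, then $\texttt{LocalClose}(A)$ returns a small closed set $L\supseteq A$ with $|L|\le2d|A|/\gamma$. It runs in time $O(|A|^3)$.*

(The proof is in Section 3.1.) The next lemma is the only way in which the routing algorithm uses closed sets.

**Lemma 3.4** (extension). *Let $g$ be good, let $A\supseteq V(\operatorname{dom}g)$ satisfy $|A|\le\beta n$, and let $L=\texttt{LocalClose}(A)$. In time $O(|A|^3)$ we can extend $g$ to a good flow $\hat g$ whose domain is the set of edges incident to $L$. It has $\operatorname{out}_{\hat g}\ge b$ on $L$, and every edge of $\partial L$ is an arc leaving $L$.*

*In particular, $g$ has a good extension to any $D\supseteq\operatorname{dom}g$ with $|V(D)|\le\beta n$.*

*Proof.* Since $L$ is small and $g$ is good, Proposition 2.1 applies with $U=L$ and $k=b$. Let $\hat g$ be the result. No edge of $\partial L$ was assigned before, so all of them point outward.

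Let $S$ be small and put $Y=S\setminus L$. The total outflow of the vertices of $Y$ is $-e(Y,L)$. The number of unassigned edges in $\partial S$ is $|\partial Y|-e(Y,L)$. Since $L$ is closed,

$$\operatorname{cap}_{\hat g}(S)\ge b|S\cap L|+|\partial Y|-2e(Y,L)\ge b|S\cap L|+b|Y|=b|S| .$$

For the last claim, take $A=V(D)$ and restrict $\hat g$ to $D$. $\square$

### 3.1 Proof of Lemma 3.3

We first show that $F(L)\le d|A|$ and $|L|\le2d|A|/\gamma$ throughout. Both hold at the start. Whenever they hold, the choice of $\beta$ makes $B_r(L)$ small. If $L$ is then replaced by $S$, inequality (2.1) gives

$$\tfrac{\gamma}{2}|S|\le F(S)<F(L)\le d|A| ,$$

so both bounds persist.

Each replacement enlarges $L$, so there are $O(|A|)$ iterations. Each graph $G_L$ has $O(|A|)$ edges of bounded capacity, and all capacities are multiples of $\gamma/2$. Augmenting paths find a minimum cut in time $O(|A|^2)$.

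Now suppose that the output $L$ is not closed. Take a small $Y$, disjoint from $L$, with $f(Y)<2e(Y,L)$. Define the *layer cuts* $Y_j=Y\cap B_j(L)$ for $j\ge1$. By (2.1),

$$|Y_1|\ge\frac{e(Y,L)}{d}>\frac{\gamma}{2d}|Y| .$$

Since $(1+\frac{\gamma}{4d})^r\ge\frac{2d}{\gamma}$, the sets $Y_j$ cannot grow by a factor $1+\frac{\gamma}{4d}$ at each of $r$ steps. Hence some $j\le r$ has $|Y_{j+1}\setminus Y_j|\le\frac{\gamma}{4d}|Y_j|$.

Every edge between $Y_j$ and $Y\setminus Y_j$ ends in $Y_{j+1}\setminus Y_j$, so $e(Y_j,Y\setminus Y_j)\le\frac{\gamma}{4}|Y_j|$. Using (2.2) and $f(Y\setminus Y_j)\ge0$, we get

$$f(Y_j)\le f(Y)+\tfrac{\gamma}{2}|Y_j|<2e(Y,L)+\tfrac{\gamma}{2}|Y_j| .$$

Finally $e(Y_j,L)=e(Y,L)$, and therefore

$$F(L\cup Y_j)-F(L)=f(Y_j)-2e(Y_j,L)-\tfrac{\gamma}{2}|Y_j|<0 .$$

As $L\cup Y_j\subseteq B_r(L)$, the algorithm would not have stopped. $\square$

## 4 Online Routing Using Local Flows

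We prove Theorem 1a in three steps. First, we grow a large, shallow tree from each endpoint of a request. Second, we join the two trees by a short bridge. Third, we combine these steps and handle removals.

The constants are listed in Table 1, each depending only on earlier ones. A set of at most $n/2$ vertices grows by a factor $1+\phi/d$ when its neighbors are added. Our choice of $\ell$ therefore ensures that

$$\text{any two sets of at least }\varepsilon n/2\text{ vertices are within distance }\ell. \tag{4.1}$$

We assume throughout that $n$ is large enough that $z\le\delta n$.

| Notation | Explanation |
|---|---|
| $\varepsilon=\frac{\beta}{4(d+1)}$ | Trees grow to $\varepsilon n$ vertices. |
| $\ell=2\lceil\frac{2d}{\phi}\ln\frac1\varepsilon\rceil+2$ | Bound on the length of a bridge. |
| $z=d^{2\ell+1}$ | Bound on the size of a zone. |
| $\rho=2\ell^2+2\ell+1$ | Clearance sought for a new bridge. |
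| $\delta=\frac{\varepsilon}{2d^{\rho+1}}$ | The footprint has at most $\delta n$ vertices. |
| $\Lambda=2d(1+dz)\ln n+1$ | Bound on the depth of a tree. |

Table 1: Summary of Constants.

Around each bridge we will give up one unit of outflow per vertex. We call such a region a zone, and we keep its values separate from the good flow.

**Definition 4.1** (State). *A state consists of the following:*

- *Pairwise disjoint and non-adjacent vertex sets, called* zones, *of size at most $z$. An edge is* inner *if both of its ends lie in one zone.*
- *A good flow $g$ that assigns no inner edge, and that assigns all of $\partial Z$ for every zone $Z$.*
- *Values on all inner edges. Together with $g$ they form the* working flow *$\bar g$, which must satisfy $\operatorname{out}_{\bar g}(v)\ge b-1$ at every vertex of a zone.*
- *A set of arcs of $\bar g$ marked as* used.
- *A set $L$ such that every edge incident to $L$ is assigned and no arc enters $L$. It is empty except in Appendix A.*

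The *footprint* of a state is $W=V(\operatorname{dom}\bar g)$. The *load* $\operatorname{load}(v)$ is the number of used arcs leaving $v$ minus the number entering $v$. A state is *light* if $|W|\le\delta n$ and $\operatorname{load}(v)\le b-1$ for all $v\notin L$. A vertex $s\notin L$ is *ready* if $\operatorname{load}(s)\le b-2$.

### 4.1 Growing Shallow Trees

The procedure $\texttt{Search}(s)$ starts from $R=\{s\}$ and repeats the following round while $|R|<\varepsilon n$. It extends $g$, by Lemma 3.4, to all non-inner edges incident to $R$. It then adds to $R$ the heads of all unused arcs of $\bar g$ that leave $R$.

**Lemma 4.2.** *Let $s$ and $t$ be ready in a light state. Running $\texttt{Search}(s)$ and then $\texttt{Search}(t)$ returns sets $R_s,R_t\subseteq V\setminus L$, each of size between $\varepsilon n$ and $(d+1)\varepsilon n$. Each vertex of $R_s$ is reached from $s$ by a directed path in $R_s$ of at most $\Lambda$ unused arcs, and likewise for $t$.*

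*Proof.* The assigned edges always have at most $\delta n+2(d+1)\varepsilon n\le\beta n$ ends, so Lemma 3.4 applies. No arc enters $L$, so $R$ avoids $L$. It remains to bound the number of rounds.

Consider a round after the extension, and let $p$ be the number of vertices of $R$ outside the zones. Such a vertex $v$ has all its edges assigned by $g$, so $\operatorname{out}_{\bar g}(v)=\operatorname{cap}_g(\{v\})\ge b$.

Thus $\operatorname{out}_{\bar g}(v)-\operatorname{load}(v)$ is at least $1$ outside the zones and at least $0$ inside them. At the starting vertex the bound is larger by one. The sum of this quantity over $R$ equals the number of unused arcs leaving $R$ minus the number entering it. So at least $p+1$ unused arcs leave $R$, and $R$ gains at least $(p+1)/d$ vertices.

The set $R$ is connected, and zones are non-adjacent. If $p=0$, then $R$ lies in one zone. Otherwise, each zone that meets $R$ is adjacent to one of the $p$ vertices. In both cases $|R|\le(1+dz)(p+1)$.

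Each round therefore multiplies $|R|$ by at least $1+\frac{1}{d(1+dz)}$, and there are at most $\Lambda$ rounds. $\square$

### 4.2 Bridging Two Trees

Let $P_s$ and $P_t$ be vertex-disjoint paths. We call $x\in P_s$ and $y\in P_t$ *mutually nearest* if no vertex of $P_s$ is closer to $y$ than $x$ is, and no vertex of $P_t$ is closer to $x$ than $y$ is. A shortest $x$–$y$ path then meets $P_s$ only in $x$ and meets $P_t$ only in $y$.

**Lemma 4.3** (bridge). *Let $x\in P_s$ and $y\in P_t$ be mutually nearest. Let $Q$ be a shortest $x$–$y$ path, of length at most $\ell$, and let $Z=B_{2\ell}(\{x\})$. Suppose that $g$ is good, that it assigns all of $\partial Z$, and that every assigned edge with both ends in $Z$ lies on $P_s$ or $P_t$.*

*Then $g$ extends to all edges with both ends in $Z$, with value $0$ on $Q$ and $\operatorname{out}(v)\ge b-1$ for all $v\in Z$.*

The proof is in Section 4.4. Its idea is that lowering $b$ by one frees $|S|$ units in each set $S$, while $Q$ costs a connected set at most $|S|+1$ units. The extra unit is needed only by sets that avoid all assigned edges, and those sets have positive surplus.

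### 4.3 The Final Algorithm

Algorithm 2 serves one request. In it, $W$ denotes the footprint before the request.

---

**Algorithm 2** $\texttt{Connect}(s,t)$

1. $R_s\leftarrow\texttt{Search}(s)$ and $R_t\leftarrow\texttt{Search}(t)$.
2. **If** $R_s\cap R_t\ne\varnothing$, let $P_s,P_t$ be the paths of Lemma 4.2 to a common vertex. Cut both at the first vertex of $P_s$ that lies on $P_t$, and let $Q$ be trivial.
3. **Otherwise:**
   - (a) Choose $x\in R_s\setminus B_\rho(W)$ and $y\in R_t$ at distance at most $\ell$. Let $P_s,P_t$ be the paths of Lemma 4.2 to them.
   - (b) While $x,y$ are not mutually nearest, move $x$ along $P_s$ or $y$ along $P_t$ so that their distance decreases.
   - (c) Cut $P_s$ at $x$ and $P_t$ at $y$. Let $Q$ be a shortest $x$–$y$ path, and let $Z=B_{2\ell}(\{x\})$.
4. Erase the values assigned in line 1, except those on $P_s$ and $P_t$.
5. **If** line 3 was executed, extend $g$ to $\partial Z$ by Lemma 3.4. Obtain values inside $Z$ from Lemma 4.3. Make $Z$ a zone, and remove its inner edges from $\operatorname{dom}g$.
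6. Mark the arcs of $P_s$ and $P_t$ as used. Return $P_s$, followed by $Q$, followed by $P_t$ reversed.

---

**Lemma 4.4** (`Connect` performance). *Let $s$ and $t$ be ready in a light state. In time $O(n^3\log n)$, $\texttt{Connect}(s,t)$ produces a new state and an $s$–$t$ path of length at most $2\Lambda+\ell$, such that:*

- *The path avoids $L$, all previously used arcs, and all edges that previously had value $0$.*
- *Each edge of the path is now a used arc, or an inner edge of value $0$.*
- *All old values of $\bar g$ are kept. The newly assigned edges lie on the path or are incident to one new zone, which the path visits.*
- *The load rises by at most one at $s$ and at $t$, and it rises nowhere else.*

*Proof.* If line 2 applies, the two paths share only their last vertex, and all claims follow from Lemma 4.2.

Suppose that line 3 applies. We have $|B_\rho(W)|\le d^{\rho+1}\delta n=\varepsilon n/2$, so (4.1) provides $x$ and $y$. Line 3(b) makes at most $\ell$ moves, each displacing a vertex by at most $2\ell$. The final $x$ is thus within distance $2\ell^2$ of the initial one.

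By the choice of $\rho$, the set $Z$ is at distance at least $2$ from $W$. In particular, it is disjoint from and non-adjacent to $L$ and the old zones. No edge incident to $Z$ had a value before the request.

In line 5 the assigned edges have at most $\delta n+2(d+1)\varepsilon n+(d+1)z\le\beta n$ ends, so Lemma 3.4 applies. The assigned edges inside $Z$ are exactly those of $P_s$ and $P_t$, so Lemma 4.3 applies too, and it keeps their values. Removing the inner edges from $\operatorname{dom}g$ leaves $g$ good. We therefore have a state, and the four claims follow from the construction.

The running time is dominated by $O(\log n)$ calls to Lemma 3.4. $\square$

**Theorem 1a** (restated). *Let $h>w+1$. There is a constant $c>0$ such that, on every $(d,\phi,\alpha,h)$-expander, a deterministic algorithm solves the online routing problem with $K=\lfloor cn/\log n\rfloor$. Every path has length $O(\log n)$, and every operation takes time $O(n^3\log n)$.*

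*Proof.* Set $b=w+1$ and fix $\gamma\le h-b$. Start from the empty state, and serve each request by `Connect`.

To remove a request, unmark its arcs. Then discard every zone that no active path visits, together with its inner values. Finally, restrict $g$ to the used non-inner arcs and the boundaries of the remaining zones.

This is again a state. Goodness survives restriction, and the remaining zones keep all their incident values. No active path has an edge inside a discarded zone.

Between operations, $\operatorname{dom}\bar g$ consists of the used arcs and the edges incident to zones, and every zone is visited by an active path. Zones are disjoint, so

$$|W|\le K\,(2\Lambda+\ell+1)\,\bigl(1+(d+1)z\bigr).$$

We choose $c$ so that the right side is at most $\delta n$. If $K\ge1$, this also gives our assumption $z\le\delta n$.

The used arcs form directed paths that start at endpoints of active requests. Hence $\operatorname{load}(v)$ is at most the number of active requests with endpoint $v$. This is at most $w=b-1$ everywhere, and at most $b-2$ at the endpoints of an arriving request. So the state is light, both endpoints are ready, and Lemma 4.4 applies.

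Every edge of an active path is a used arc or has value $0$. The new path avoids all such edges. $\square$

### 4.4 Proof of Lemma 4.3

Write $Q=(q_0,\dots,q_m)$, with $q_0=x$ and $q_m=y$. The edges of $Q$ lie inside $Z$ and are not on $P_s$ or $P_t$, so they are unassigned. Giving them value $0$ lowers $\operatorname{cap}_g(S)$ by $|Q\cap\partial S|$. By Proposition 2.1 with $k=b-1$, it suffices to prove

$$|Q\cap\partial S|\ \le\ |S|+\bigl(\operatorname{cap}_g(S)-b|S|\bigr)\qquad\text{for all }S\subseteq Z. \tag{4.2}$$

Both sides are additive over the components of $G[S]$, so we may assume that $S$ is connected. The term in parentheses is a non-negative integer, because $Z$ is small and $g$ is good. If $S$ misses $Q$, we are done.

Otherwise, let $S$ meet $Q$ in $\nu\ge1$ maximal runs of consecutive vertices. Let $q_i$ and $q_j$ be the first and last vertices of $Q$ in $S$, so that $j-i\ge2\nu-2$. Since $Q$ is a shortest path and $S$ is connected, $|S|\ge2\nu-1$. Also $|Q\cap\partial S|\le2\nu$, with equality only if $x,y\notin S$.

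Thus (4.2) can fail only if

$$x,y\notin S,\qquad |S|=2\nu-1,\qquad \operatorname{cap}_g(S)=b|S| .$$

Suppose that this happens. The first condition gives $i\ge1$ and $j\le m-1$, and so $j\ge2\nu-1$ and $m-i\ge2\nu-1$.

By (2.1), $|\partial S|>b|S|$. The third condition then forces $\partial S$ to contain an assigned edge. Let $u$ be its end in $S$. There are three cases.

- The edge lies on $P_s$. Since $x,y$ are mutually nearest, $\operatorname{dist}(u,y)\ge m$. Hence $\operatorname{dist}(u,q_j)\ge m-(m-j)\ge2\nu-1$.
- The edge lies on $P_t$. In the same way $\operatorname{dist}(u,x)\ge m$, and hence $\operatorname{dist}(u,q_i)\ge m-i\ge2\nu-1$.
- The edge lies in $\partial Z$. Then $\operatorname{dist}(u,x)=2\ell$, and hence $\operatorname{dist}(u,q_j)\ge2\ell-j\ge j\ge2\nu-1$.

In each case, the connected set $S$ contains two vertices at distance at least $2\nu-1$. So $|S|\ge2\nu$, a contradiction. $\square$

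# Appendix

## A Offline Routing

When the pairs are known in advance, no capacity needs to be saved for other vertices to become endpoints. We first move all endpoints out of a closed set. After that, the unit at every remaining vertex is spare.

**Theorem 1b** (restated). *Let $h>w\ge1$. There is a constant $c>0$ for which the following holds on every $(d,\phi,\alpha,h)$-expander. Given $k\le cn/\log n$ pairs, in which each vertex appears at most $w$ times, edge-disjoint paths joining them can be found deterministically in time $O(n^4)$.*

*Proof.* Set $b=w$ and fix $\gamma\le h-b$. Apply Lemma 3.4 to the empty flow, with $A$ the set of endpoints. We get a set $L\supseteq A$ with $|L|\le4dk/\gamma$, and a good flow on the edges incident to $L$. It has $\operatorname{out}\ge w$ on $L$, and $\partial L$ is directed outward.

Take the $2k$ endpoints one at a time. From each, follow unused arcs, marking them as used, until the walk leaves $L$. While the walk is at $v\in L$, we have $\operatorname{load}(v)\le w-1<\operatorname{out}(v)$, so an unused arc leaves $v$. Each step uses a new arc, so the walk does leave $L$.

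We now have a state with this set $L$ and no zones. A vertex $v\notin L$ has load $-\tau(v)$, where $\tau(v)$ is the number of walks that end there.

For each pair in turn, call `Connect` on the ends of its two walks. These calls raise the load of $v$ by at most $\tau(v)$ in total. Loads outside $L$ therefore stay at most $0\le b-1$. Before each call, its two arguments have load at most $-1\le b-2$, so they are ready. The footprint has size at most

$$(d+1)|L|+k\,(2\Lambda+\ell+1)\bigl(1+(d+1)z\bigr),$$

which is at most $\delta n$ for small $c$. Lemma 4.4 thus applies to every call.

Joining each connecting path to its two walks gives edge-disjoint trails between the required pairs. Each trail contains the desired path. $\square$

## B The Online Threshold Is Exact

In this section we prove Theorem 2. Put $q=w+1$ and $m=\lceil8q^2/\eta\rceil$. Let $H$ be a bounded-degree graph on $[N]$ in which $|\partial_HT|\ge(m+q)|T|$ for all $|T|\le N/2$. Random regular graphs of large enough constant degree have this property [Bol88].

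Form $G$ from $q$ disjoint copies of $H$. For each $i\in[N]$, add $m$ *connectors*, each adjacent to the $q$ copies of $i$. Then $n=(m+q)N$, and the degree of $G$ is bounded.

**The Adversary.** Request two vertices in different copies of $H$. The path passes through some connector, leaving it with only $w-1$ free edges. Now request $w$ paths from that connector to new vertices. One of these requests cannot be served.

**The Expansion.** Let $|S|\le n/2$. Suppose that $S$ contains $p_i$ connectors of index $i$, and put $P=\sum_ip_i$. Let $S_a\subseteq[N]$ be the part of $S$ in the $a$-th copy. Counting edges gives

$$|\partial S|-q|S|=\sum_{a=1}^{q}T_a,\qquad T_a\stackrel{\text{def}}{=}|\partial_HS_a|+\sum_{i\in S_a}(m-2p_i)-q|S_a| .$$

Note that $|m-2p_i|\le m$. If $|S_a|\le N/2$, the expansion of $H$ gives $T_a\ge0$. Otherwise we apply it to $[N]\setminus S_a$, and obtain $T_a\ge mN-2P-qN$.

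If $P\le mN/4$, then every $T_a$ is non-negative, and $|\partial S|\ge q|S|$. This covers all sets with $|S|\le n/5$, because $m\ge4q$.

If $P>mN/4$, then $2P\le n$ gives $T_a\ge-2qN$ for every $a$. Hence

$$|\partial S|\ge q|S|-2q^2N\ge\Bigl(q-\frac{8q^2}{m}\Bigr)|S|\ge(q-\eta)|S| .$$

So $G$ has the expansion claimed in Theorem 2. $\square$

## References

[ABC+96] A. Aggarwal, A. Bar-Noy, D. Coppersmith, R. Ramaswami, B. Schieber, M. Sudan. Efficient routing in optical networks. *J. ACM*, 1996.

[AC07] N. Alon, M. Capalbo. Finding disjoint paths in expanders deterministically and online. *FOCS*, 2007.

[AL08] R. Andersen, K. Lang. An algorithm for improving graph partitions. *SODA*, 2008.

[BFU94] A. Broder, A. Frieze, E. Upfal. Existence and construction of edge-disjoint paths on expander graphs. *SIAM J. Comput.*, 1994.

[BFU99] A. Broder, A. Frieze, E. Upfal. Static and dynamic path selection on expander graphs: a random walk approach. *Random Structures & Algorithms*, 1999.

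[Bol88] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.*, 1988.

[BZ22] B. Bauwens, M. Zimand. Online matching games in bipartite expanders: Hall-type results and applications to non-blocking connectors. arXiv:2204.01936.

[DKN22] N. Draganić, M. Krivelevich, R. Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. *Trans. AMS*, 2022.

[DN24] N. Draganić, R. Nenadov. Edge-disjoint paths in expanders: online with removals. *SODA*, 2024.

[FFP88] P. Feldman, J. Friedman, N. Pippenger. Wide-sense nonblocking networks. *SIAM J. Discrete Math.*, 1988.

[FP87] J. Friedman, N. Pippenger. Expanding graphs contain all small trees. *Combinatorica*, 1987.

[Fri01] A. Frieze. Edge-disjoint paths in expander graphs. *SIAM J. Comput.*, 2001.

[FZ00] A. Frieze, L. Zhao. Optimal construction of edge-disjoint paths in random regular graphs. *Combin. Probab. Comput.*, 2000.

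[Gal57] D. Gale. A theorem on flows in networks. *Pacific J. Math.*, 1957.

[HLW06] S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. AMS*, 2006.

[LLRS01] T. Leighton, C.-J. Lu, S. Rao, A. Srinivasan. New algorithmic aspects of the Local Lemma with applications to routing and partitioning. *SIAM J. Comput.*, 2001.

[OZ14] L. Orecchia, Z. A. Zhu. Flow-based algorithms for local graph clustering. *SODA*, 2014.

[PU89] D. Peleg, E. Upfal. Constructing disjoint paths on expander graphs. *Combinatorica*, 1989.

[SW19] T. Saranurak, D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. *SODA*, 2019.
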